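\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\dth}{d_{\mathrm{Th}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{\textsc{The size and shape of the facets of the Thurston norm on Teichm\"uller space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thurston proved that almost every tangent direction to Teichm\"uller space stretches maximally a simple closed curve. The directions attached to a given curve form a facet of the unit sphere of his norm. We determine the volume of every facet up to bounded factors, on every orientable surface of finite type, extending an estimate of Dumas, Lenzhen, Rafi and Tao for the once-punctured torus. If $\ell$ is the length of the curve selected by a random direction, we deduce that $e^{s\ell}$ is integrable exactly for $s<\frac12$, except on the once-punctured torus, where the threshold is $1$. The same thresholds govern pairs of surfaces at bounded distance. On a closed surface, almost every facet is asymptotically a parallelotope.
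\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Thurston metric and its facets}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $n\geq0$ punctures and Euler characteristic $\chi$, such that $d=6g-6+2n$ is positive. Its Teichm\"uller space $\TT$ of complete hyperbolic structures of finite area has dimension $d$ and carries the Weil--Petersson measure $\mu_{\rm WP}$. By a \emph{curve} we mean an essential, non-peripheral simple closed curve up to isotopy, and $\ell_\gamma(X)$ is the length of its geodesic representative on $X\in\TT$. In \cite{Thu}, Thurston introduced an asymmetric metric on $\TT$ and its Finsler norm,
\[
\dth(X,X')=\sup_\gamma\,\log\frac{\ell_\gamma(X')}{\ell_\gamma(X)},
\qquad\qquad
\|v\|=\sup_\gamma\,\dd\log\ell_\gamma(v),
\]
and showed that $e^{\dth(X,X')}$ is the best Lipschitz constant of a map $X\to X'$ compatible with the markings. Each curve determines a flat piece of the unit sphere, its \emph{facet}
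\[
F_\gamma=\big\{v\in T_X\TT\;\big|\;\|v\|=\dd\log\ell_\gamma(v)=1\big\}.
\]

\begin{thm}\cite[Theorem 10.1]{Thu}\label{thm:thurston}
For any $X\in\TT$, almost every point of the unit sphere of $T_X\TT$ lies on a facet $F_\gamma$.
\end{thm}

Almost every $v$ thus selects a maximally stretched curve $\gamma(v)$. Thurston also proved a global version: the supremum defining $\dth(X,X')$ is attained on a curve for almost every pair $(X,X')$.

\subsection{The curve selected by a random direction}

These theorems leave open how likely a given curve is to be selected, and so how long the selected curve can be expected to be. The relevant quantities are the Weil--Petersson volume $\VV_\gamma(X)$ of the cone $[0,1]\cdot F_\gamma\subset T_X\TT$ and, for $R>0$, its global counterpart
\[
\VV_\gamma(X;R)=\mu_{\rm WP}\Big(\Big\{X'\in\TT\;\Big|\;\log\frac{\ell_\gamma(X')}{\ell_\gamma(X)}=\dth(X,X')\leq R\Big\}\Big).
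\]
From now on, lengths without an argument are measured on $X$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to bounded positive factors.

\medskip

On the once-punctured torus the facets are segments. Dumas, Lenzhen, Rafi and Tao \cite[Section 6]{DLRT} proved that their length is of order $\ell_\gamma^2e^{-\ell_\gamma}$, following analogous estimates of Gu\'eritaud \cite{Gue}. In higher dimension, much is known about the combinatorics of the unit sphere. Huang, Ohshika and Papadopoulos \cite{HOP} studied its faces and compared particular pairs of stretch vectors in a facet. Bar-Natan, Ohshika and Papadopoulos \cite{BOP} described the faces as convex hulls of stretch vectors, and their dimensions are computed in \cite{OP}. The corresponding subsets of $\TT$ are studied by Pan and Wolf \cite{PW}. As far as we know, the order of magnitude of the volume of the facets was not known on any surface with $d>2$.

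\medskip

It turns out that the length of $\gamma$ does not suffice to determine it. Let $Y$ be the surface obtained by cutting $X$ along $\gamma$. An \emph{arc system} for $\gamma$ is a maximal family $A$ of disjoint simple geodesic arcs in $Y$ that are orthogonal to $\partial Y$ at both ends. It has $d$ elements, whose lengths we denote by $w_a$. An arc is \emph{returning} if its two ends lie on the same side of $\gamma$. Let $w_\gamma$ be the length of the shortest simple returning orthogeodesic in $Y$.

\begin{thm}\label{thm:volume}
Let $X\in\TT$, let $\gamma$ be a curve, and let $A$ be an arc system for $\gamma$ whose arcs have length at most $W$. Then
\[
\VV_\gamma(X)\asymp\frac{\ell_\gamma\,e^{-\ell_\gamma}}{w_\gamma^2}\cdot\frac{\prod_{a\in A}\log(2+1/w_a)}{\log(2+1/w_\gamma)},
\qquad\qquad
\VV_\gamma(X;R)\asymp\frac{\ell_\gamma\,e^{-\ell_\gamma}}{w_\gamma^2},
\]
with constants depending only on $g,n,W$ and, for the second estimate, on $R$. Every curve has such an arc system, with $W$ depending only on $g,n$ and a lower bound for the systole of $X$.
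\end{thm}

For the once-punctured torus we have $w_\gamma\asymp1$, and the first estimate reduces to $\ell_\gamma^2e^{-\ell_\gamma}$. On any other surface some facets are far larger than this, and they dictate the tail of the length of $\gamma(v)$.

\begin{thm}\label{thm:tail}
For any $X\in\TT$, the function $v\mapsto e^{s\ell_{\gamma(v)}}$ is integrable on the unit ball of $T_X\TT$ if and only if $s<s^*$, where
\[
s^*=\begin{dcases}
1&\text{if $(g,n)=(1,1)$,}\\
\tfrac12&\text{otherwise.}
\end{dcases}
\]
The part of the ball where $\ell_{\gamma(v)}\geq L$ has volume $e^{-s^*L+O(\log L)}$ as $L\to\infty$. For any $R>0$, the series $\sum_\gamma e^{s\ell_\gamma}\VV_\gamma(X;R)$ also converges if and only if $s<s^*$, and for large $L$
\begin{equation}\label{eq:critical}
\sum_{\ell_\gamma\leq L}e^{s^*\ell_\gamma}\,\VV_\gamma(X;R)\asymp
\begin{dcases}
L^{d+1}&\text{if $n\geq2$ or $(g,n)=(1,1)$,}\\
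L^{d-1}&\text{if $g\geq2$ and $n\leq1$.}
\end{dcases}
\end{equation}
If $n=0$, the curves that do not bound a one-holed torus contribute only $O(L^{d-3})$ to this sum.
\end{thm}

Both theorems follow from Proposition~\ref{prop:boxes}, which places each facet between two explicit zonotopes. Its proof combines:
\begin{itemize}
\item a description of $F_\gamma$ by inequalities between $\lambda$-lengths (Section~\ref{sec:criterion});
\item an entropy inequality for the Ptolemy expansion of a $\lambda$-length, which verifies infinitely many of these inequalities at once (Appendix~\ref{app:entropy});
\item an a priori bound obtained by differentiating Basmajian's identity and comparing the result with Bridgeman's (Section~\ref{sec:boxes}).
\end{itemize}

The exponent $\frac12$ has a simple origin. A short arc $a$ crosses a thin strip of $Y$ of length about $\log(1/w_a^2)$, and these lengths add up to about $\ell_\gamma$. If $\gamma$ is maximally stretched, the two sides of the strip can be sheared against each other only by roughly $w_a^2$. This accounts for the factor $e^{-\ell_\gamma}$. However, a Lipschitz map may also slide along $\gamma$, which releases the constraint of one returning arc. Both sides of the corresponding strip lie on a single boundary component of $Y$, so its length is at most about $\ell_\gamma/2$.

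\subsection{Consequences for the facets of typical curves}

Assume that $\Sigma$ is closed. The spine of $Y$, rescaled to have total length $1$, is a metric ribbon graph. When it is trivalent, it is dual to an arc system, and we write $x_a$ for the length of the edge dual to $a$. Arana-Herrera and Calderon \cite{AC} proved that, for a long random curve of given topological type, this graph equidistributes with respect to the Kontsevich measure. In this regime our two zonotopes agree asymptotically, and we obtain the limit shape of the facet.

\begin{cor}\label{cor:cube}
Let $X$ be a closed hyperbolic surface. Choose $\gamma$ uniformly among the curves of a given topological type and of length at most $L$, and let $L\to\infty$.
\begin{enumerate}
\item[(i)] For any $\eta>0$, with probability tending to $1$, the facet $F_\gamma$ contains a parallelotope $Q$ and is contained in a translate of $(1+\eta)Q$.
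\item[(ii)] The ratio $-\log\VV_\gamma(X)/\ell_\gamma$ converges in law to $1-\max\{x_a\mid a\text{ returning}\}$, where $x$ follows the normalised Kontsevich measure.
\end{enumerate}
\end{cor}

\subsection{Organisation of the paper}

Section~\ref{sec:stretch} introduces coordinates on $\TT$ adapted to a curve, and characterises the deformations that stretch this curve maximally. Section~\ref{sec:volumes} begins with estimates on arc systems. Theorems~\ref{thm:volume} and~\ref{thm:tail} are then reduced to two propositions, which are proved in Subsections~\ref{sec:boxes} and~\ref{sec:worst}, and the corollary follows in Subsection~\ref{sec:typical}. Appendix~\ref{app:entropy} contains the entropy inequality.

\section{Stretching a simple closed curve}\label{sec:stretch}

\subsection{Hyperbolic geometry background}

\paragraph{Length functions.}
The supremum defining $\dth$ does not change if it is taken over all closed geodesics \cite[Proposition 3.5]{Thu}. The norm is continuous and $\dth$ is bounded by the Finsler length of any path, so we also have $\dd\ell_\delta(v)\leq\|v\|\,\ell_\delta$ for every closed geodesic $\delta$. On the other hand, both suprema may be restricted to the curves that cross a given curve. Indeed, these are dense among projective measured laminations, and lengths and their differentials extend continuously to measured laminations \cite{Ker}.

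\paragraph{Arc systems.}
Fix an oriented curve $\gamma$, write $\ell=\ell_\gamma$, and let $A$ be an arc system for $\gamma$. It cuts $Y$ into right-angled hexagons and $n$ once-punctured bigons, each bigon being bounded by an arc and a segment of $\partial Y$. Counting the Euler characteristic gives $\#A=d$. Define $\kappa\in\RR^A$ by setting $\kappa_a=1$ if both ends of $a$ are on the left of $\gamma$, $\kappa_a=-1$ if both are on the right, and $\kappa_a=0$ otherwise. The support $A_0$ of $\kappa$ is the set of returning arcs in $A$. Every piece has a returning arc among its sides, so $\kappa\neq0$. For any orthogeodesic $a$ of $Y$ we put
\[
S_a=\sinh^2(w_a/2),\qquad C_a=\cosh^2(w_a/2).
\]

The lifts of $\gamma$ cut $\mathbb H^2$ into convex \emph{regions}. We call the ideal endpoints of these lifts \emph{ends}. Each boundary line of a region is oriented so that the region lies on its left, and so has a \emph{forward} and a \emph{backward} end relative to that region.

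\paragraph{Horocycles and $\lambda$-lengths.}
Following Penner \cite{Pen}, we identify horocycles with non-zero vectors of $\RR^2$ up to sign, equivariantly under $\mathrm{SL}_2(\RR)$. The basis vectors $\mathbf e_1,\mathbf e_2$ correspond to the horocycles through $\mathrm i$ centred at $\infty$ and $0$. If ideal points $x,y$ carry horocycles $\mathbf v_x,\mathbf v_y$, their $\lambda$-length is $\lambda(x,y)=|\det(\mathbf v_x,\mathbf v_y)|$. Moving a horocycle a distance $t$ towards its centre multiplies its vector by $e^{t/2}$.

Consider two boundary lines of a region, with forward ends $x^+,y^+$, backward ends $x^-,y^-$ and common perpendicular $a$. For the horocycles through the feet of $a$, we have $\lambda(x^\pm,y^\pm)=\cosh(w_a/2)$ and $\lambda(x^\pm,y^\mp)=\sinh(w_a/2)$. Hence, whenever $\lambda(x^+,x^-)=\lambda(y^+,y^-)=1$,
\begin{equation}\label{eq:CS}
\lambda(x^+,y^+)\,\lambda(x^-,y^-)=C_a,\qquad\qquad\lambda(x^+,y^-)\,\lambda(x^-,y^+)=S_a.
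\end{equation}

\paragraph{The spiralling triangulation.}
Replace each lift of an arc $a\in A$ by the geodesic $(x^+,y^+)$. In each punctured bigon add an edge, called a \emph{radius}, from the cusp to the forward end of the boundary side. This defines an ideal triangulation $T$ of the interior of $Y$, which we also regard as a triangulation of each region. If $(x,y,u)$ and $(y,x,u')$ are adjacent triangles, listed anticlockwise, the \emph{shear} of their common edge is
\begin{equation}\label{eq:shear}
z=\log\frac{\lambda(x,u)}{\lambda(y,u)}+\log\frac{\lambda(y,u')}{\lambda(x,u')}.
\end{equation}
It does not depend on the horocycles. Radii have shear $0$, and we write $z_a$ for the shear of the edge coming from $a\in A$.

\subsection{Parametrisation of Teichm\"uller space}

Choose $\gamma_0\in\pi_1(\Sigma)$ representing $\gamma$, and let $D_t=\mathrm{diag}(e^{t/2},e^{-t/2})$. Let $\widehat\TT$ be the space of holonomy representations $\rho\colon\pi_1(\Sigma)\to\mathrm{PSL}_2(\RR)$ of points of $\TT$ such that $\rho(\gamma_0)=D_\ell$. Conjugation by $D_t$ makes $\widehat\TT\to\TT$ a principal $\RR$-bundle. Geometrically, $\rho$ is a hyperbolic structure with a base point $\mathrm i$ on the axis of $\gamma_0$, and the action of $\RR$ \emph{slides} this point.

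Write each lift of $\gamma$ as the image of this axis under a chosen $h\in\pi_1(\Sigma)$. We equip its \emph{positive} end with the horocycle $\rho(h)\mathbf e_1$ and its \emph{negative} end with $\rho(h)\mathbf e_2$. Another choice of $h$ multiplies these vectors by integer powers of $e^{\ell/2}$. At the cusps we choose horocycles equivariantly, so that one chosen lift of each radius has $\lambda$-length $1$. Finally, for $a\in A$, let $\lambda_a$ be the $\lambda$-length of a chosen lift of the corresponding edge of $T$.

Sliding by $t$ rescales the vectors at positive and negative ends by $e^{t/2}$ and $e^{-t/2}$ respectively. Forward ends are positive on the left of $\gamma$ and negative on its right, so sliding adds $t\kappa_a$ to $\log\lambda_a$. We give $\RR^A/\RR\kappa$ the quotient $\vol$ of the Lebesgue measure by $\dd t$. The following coordinates are a form of the $\lambda$-lengths on opened surfaces of Fomin and Thurston \cite{FT}; compare also the shear-shape coordinates of \cite{CF}.

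\begin{lem}\label{lem:coord}
The map $\big(\ell,(\log\lambda_a)_{a\in A}\big)\colon\widehat\TT\to\RR_{>0}\times\RR^A$ is a diffeomorphism. Under the induced identification $\TT\cong\RR_{>0}\times\RR^A/\RR\kappa$, we have $\dd\mu_{\rm WP}=c_A\,\dd\ell\,\dd\!\vol$, where $c_A>0$ takes finitely many values for given $(g,n)$.
\end{lem}

\begin{proof}
Cutting along $\gamma$ identifies $\widehat\TT$ with the space of hyperbolic structures on $Y$ with equal boundary lengths, together with a base point on the universal cover of each boundary component. The structures on $Y$ are parametrised by the vectors $(z_a)\in\RR^A$ whose sums around the two boundary components are positive, and these sums are the boundary lengths \cite{Bon,Fock}. They are equal when $\sum_a\kappa_az_a=0$. To record the base point on the $i$-th boundary component, choose a triangle $(x,y,y')$ with $x$ the forward end of a lift of that component, and put
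\[
u_i=\log\frac{\lambda(y,y')}{\lambda(x,y)\lambda(x,y')}.
\]
This is the logarithm of the length of the horocyclic arc in the corner at $x$, so it varies at unit speed with the base point. Thus $(z,u_1,u_2)$ is a diffeomorphism from $\widehat\TT$ onto the open half-space $\{\ell>0\}$ of a vector space of dimension $d+1$.

For every lifted edge of $T$, the function $\log\lambda$ is either $0$ or some $\log\lambda_a$, plus a fixed multiple of $\ell/2$. Hence $(z,u_1,u_2)$ is the image of $(\ell,\log\lambda_a)$ under a linear map. The range of this map contains an open set, so it is an isomorphism. This proves the first assertion.

By Wolpert's formula \cite{Wol}, $\dd\mu_{\rm WP}=\dd\ell\,\dd\tau\,\dd\mu_Y$, where $\tau$ is the twist along $\gamma$ and $\mu_Y$ is the Weil--Petersson measure of $Y$ with fixed boundary lengths. The Weil--Petersson Poisson structure has constant coefficients in shear coordinates \cite{Fock}, so $\dd\ell\,\dd\mu_Y$ is a multiple of the Lebesgue measure in $z$. For a fixed structure on $Y$ we have $\dd\tau\,\dd t=\dd u_1\dd u_2$. Therefore $\dd\mu_{\rm WP}\,\dd t$ has constant density in the coordinates $(\ell,\log\lambda_a)$. Changing the chosen lifts adds multiples of $\ell$ to the $\log\lambda_a$ and does not affect this density. It thus depends only on the topological type of $(\Sigma,\gamma,A)$, and there are finitely many types.
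\end{proof}

We now fix $X\in\TT$ and a lift $\rho\in\widehat\TT$. We treat finite and infinitesimal deformations in parallel.

\begin{defn}\label{def:slack}
Let $x\neq y$ be ends or cusps. For $\rho'\in\widehat\TT$, whose invariants we denote with a prime, put $K=\ell'/\ell$. The \emph{slack} of $(x,y)$ is
\[
\sigma(x,y)=K\log\lambda(x,y)-\log\lambda'(x,y).
\]
For a vector $\hat v\in T_\rho\widehat\TT$ with $\dd\ell(\hat v)=\ell$, the \emph{slack} is the derivative of this expression along $\hat v$, namely
\[
\sigma(x,y)=\log\lambda(x,y)-\dd\log\lambda(x,y)(\hat v).
\]
\end{defn}

Powers of $e^{\ell/2}$ cancel in these formulas. The slack is therefore independent of the elements $h$ chosen above, and is invariant under $\pi_1(\Sigma)$. It vanishes on the lifts of $\gamma$ and on the radii. Let $\sigma_a$ be the slack of the edge of $T$ coming from $a$, and let $\Psi$ be the class of $(\sigma_a)_{a\in A}$ in $\RR^A/\RR\kappa$. By Lemma~\ref{lem:coord}, $\Psi$ identifies $\RR^A/\RR\kappa$ with each level set $\{\ell'=K\ell\}\subset\TT$, and affinely with the hyperplane $\{\dd\log\ell=1\}\subset T_X\TT$. If we put, for $K>1$,
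\[
F^K_\gamma=\big\{X'\in\TT\;\big|\;\ell_\gamma(X')=K\ell,\ \ \dth(X,X')=\log K\big\},
\]
then
\begin{equation}\label{eq:volumes}
\VV_\gamma(X)=\frac{c_A\,\ell}{d}\,\vol\Psi(F_\gamma),
\qquad\qquad
\VV_\gamma(X;R)=c_A\,\ell\int_1^{e^R}\vol\Psi(F^K_\gamma)\,\dd K.
\end{equation}

\subsection{Inequalities defining a facet}\label{sec:criterion}

The next proposition says that it suffices to control distances between points of the lifts of $\gamma$, and in fact only at infinity. It is close in spirit to the Lipschitz extension theorems of \cite{GK}, but has a direct proof.

\begin{prop}\label{prop:criterion}
A point $X'$ with $\ell_\gamma(X')=K\ell$ and $K>1$ belongs to $F^K_\gamma$ if and only if it has a lift to $\widehat\TT$ such that
\begin{equation}\label{eq:positive}
\sigma(x,y)\geq0\quad\text{whenever $x,y$ are ends of two distinct boundary lines of a region.}
\end{equation}
Likewise, a vector $v$ with $\dd\log\ell(v)=1$ belongs to $F_\gamma$ if and only if it has a lift $\hat v$ satisfying \eqref{eq:positive}.
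\end{prop}

\begin{proof}
For $h\notin\langle\gamma_0\rangle$, the absolute values of the entries of $\rho(h)$ are the four $\lambda$-lengths between the ends of the axis of $\gamma_0$ and those of its image under $h$. In particular they are non-zero. The entries $\rho(h)_{11}$, $\rho(h)_{21}$ and $\rho(h)_{12}$ correspond respectively to a pair of ends of opposite signs, a positive pair and a negative pair. Up to $\pi_1(\Sigma)$, every pair of ends of distinct lifts arises in this way.

Suppose that $X'\in F^K_\gamma$ or $v\in F_\gamma$, and take any lift. For $h,k\notin\langle\gamma_0\rangle$, computing traces gives, as $m\to\infty$,
\[
\ell_{\gamma_0^mh}=m\ell+2\log|\rho(h)_{11}|+o(1),
\qquad
\ell_{\gamma_0^mh\gamma_0^{-m}k}=2m\ell+2\log|\rho(h)_{12}\,\rho(k)_{21}|+o(1).
\]
The errors tend to $0$ in the $C^1$ topology, locally on $\widehat\TT$. Apply to these geodesics $\delta$ the inequality $\ell'_\delta\leq K\ell_\delta$, or $\dd\ell_\delta(v)\leq\ell_\delta$. In the limit, every pair of opposite signs has non-negative slack, and the slacks of any positive pair and any negative pair have non-negative sum. So the infima of $\sigma$ over positive pairs and over negative pairs are finite, with non-negative sum. Changing the lift adds an arbitrary real number to the first, subtracts it from the second, and leaves the other slacks unchanged. Some lift therefore satisfies \eqref{eq:positive}.

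\medskip

Conversely, assume \eqref{eq:positive}. The formula $f(\rho(h)D_t\cdot\mathrm i)=\rho'(h)D_{Kt}\cdot\mathrm i$ defines an equivariant map on the union of the lifts of $\gamma$. Let $P_j=\rho(h_j)D_{t_j}\cdot\mathrm i$, for $j=1,2$, lie on distinct boundary lines of a region. Let $r$ be their distance and $r'$ the distance of their images. The matrix $M=D_{-t_1}\rho(h_1^{-1}h_2)D_{t_2}$ has singular values $e^{\pm r/2}$, hence
\[
\sum_{i,j}M_{ij}^2=e^r+e^{-r},\qquad M_{ij}^2\leq e^r.
\]
So $(e^r,e^{-r},0,0)$ majorises $(M_{ij}^2)$, and for every convex function $\phi$ on $[0,\infty)$ with $\phi(0)=0$,
\begin{equation}\label{eq:karamata}
\sum_{i,j}\phi(M_{ij}^2)\leq\phi(e^r)+\phi(e^{-r}).
\end{equation}
The matrix $M'$ attached to the images satisfies $|M'_{ij}|=|M_{ij}|^Ke^{-\sigma}$, where $\sigma\geq0$ is the slack of the corresponding pair of ends. Taking $\phi(x)=x^K$ gives $\cosh r'\leq\cosh Kr$, that is $r'\leq Kr$. In the infinitesimal case, we differentiate along a path tangent to $\hat v$ and take $\phi(x)=x\log x$. This gives
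\[
2\dot r\sinh r\leq\sum_{i,j}M_{ij}^2\log M_{ij}^2\leq2r\sinh r,
\]
that is $\dot r\leq r$.

A closed geodesic $\delta$ crossing $\gamma$ is cut by $\gamma$ into finitely many such segments. Its length for $\rho'$ is at most the sum of the distances $r'$, with equality when $\rho'=\rho$. Hence $\ell'_\delta\leq K\ell_\delta$, respectively $\dd\ell_\delta(v)\leq\ell_\delta$. As the curves crossing $\gamma$ suffice to compute the metric and the norm, the proof is complete.
\end{proof}

\subsection{A first example: the once-punctured torus}

Here $A$ consists of a returning arc and an arc $a$ joining the two sides of $\gamma$, so $\sigma_a$ is a coordinate on $\RR^A/\RR\kappa$. We have $C_a=\coth^2(\ell/2)$. On the facet, Proposition~\ref{prop:criterion} and \eqref{eq:CS} give
\[
0\leq\sigma_a\leq\sigma(x^+,y^+)+\sigma(x^-,y^-)=\log C_a-\ell\,\partial_\ell\log C_a=2\log\coth\frac\ell2+\frac{2\ell}{\sinh\ell}.
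\]
The right-hand side is asymptotic to $4\ell e^{-\ell}$, and \eqref{eq:volumes} yields $\VV_\gamma(X)\lesssim\ell^2e^{-\ell}$, in agreement with \cite{DLRT}. On a general surface the $C_a$ are no longer functions of $\ell$, so an upper bound requires control of their derivatives. A lower bound requires all of the inequalities \eqref{eq:positive}.

\section{Volume of the facets}\label{sec:volumes}

\subsection{Geometry of arc systems}

Arc systems are defined in the same way for a multicurve, by which we mean a non-empty union of distinct disjoint curves.

\begin{lem}\label{lem:bounded}
Every multicurve has an arc system whose arcs have length at most $W$, where $W$ depends only on $g,n$ and a lower bound for the systole of $X$.
\end{lem}

\begin{proof}
By Mumford's compactness theorem, $X$ contains a connected embedded graph $G$ whose faces are discs or once-punctured discs, and whose length is less than a constant $\Lambda$ depending only on these data. Perturb $G$ so that it is transverse to the geodesic multicurve $\gamma$. Each component of $\gamma$ meets $G$. Hence $\gamma$ cuts each face $\Phi$ of $G$ along disjoint geodesic chords into smaller faces, which are again discs or once-punctured discs.

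Every chord cuts off an unpunctured disc from $\Phi$, so it is no longer than the corresponding part of $\partial\Phi$. The chords around a small face separate it from disjoint parts of $\Phi$, at most one of which is punctured. The perimeter of a small face is therefore at most twice that of $\Phi$, hence at most $4\Lambda$.

Choose a forest in $G$ that contains all vertices and in which each tree meets $\gamma$ exactly once, and collapse it. All vertices now lie on the boundary of the cut surface. Add diagonals until each face is a disc with at most three sides or a once-punctured monogon. The essential arcs among the resulting edges represent a maximal family of disjoint isotopy classes. Each is homotopic to a path that follows the forest, then at most one turn around a small face, then the forest again. The corresponding orthogeodesics thus have length at most $6\Lambda$.
\end{proof}

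\begin{lem}\label{lem:trig}
Let $A$ be an arc system for a curve $\gamma$, with arcs of length at most $W$. With constants depending only on $g,n,W$, we have
\[
z_a=\log\frac1{S_a}+O(1),\qquad\qquad\prod_{a\in A}w_a^2\asymp e^{-\ell},\qquad\qquad\min_{a\in A_0}w_a\asymp w_\gamma.
\]
If $n=0$, the error in the first estimate tends to $0$ with $W$.
\end{lem}

\begin{proof}
Consider a hexagon whose boundary sides have lengths $c_1,c_2,c_3$ in anticlockwise order, and let $w_{ij}$ be the length of the arc between sides $i$ and $j$. Consider also a punctured bigon with boundary side of length $c$ and arc of length $w$. Standard trigonometry \cite[Chapter 2]{Bus} gives
\begin{equation}\label{eq:hexagon}
\cosh c_1=\frac{\cosh w_{23}+\cosh w_{12}\cosh w_{31}}{\sinh w_{12}\sinh w_{31}},
\qquad\qquad
\sinh\frac c2\,\sinh\frac w2=1.
\end{equation}
Consequently
\begin{equation}\label{eq:sides}
c_1=\frac12\log\frac1{S_{12}S_{31}}+O(1),\qquad\qquad c=\log\frac1S+O(1),
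\end{equation}
and the first error tends to $0$ with $W$. The boundary sides have total length $2\ell$. Summing, we get $\ell=\sum_a\log(1/S_a)+O(1)$, which is the second estimate.

To compute $z_a$, use in \eqref{eq:shear} the horocycles at $x$ and $y$ through the feet of $a$. Suppose that $(x,y,u)$ comes from the hexagon above, with $a$ between sides $1$ and $2$. Take at $u$ the horocycle through the initial point of side $3$. Then
\[
\lambda(x,u)=e^{(c_1-c_3)/2}\cosh\frac{w_{31}}2,\qquad\qquad\lambda(y,u)=e^{-c_2/2}\cosh\frac{w_{23}}2,
\]
and so
\[
\log\frac{\lambda(x,u)}{\lambda(y,u)}=\frac{c_1+c_2-c_3}2+\log\frac{\cosh(w_{31}/2)}{\cosh(w_{23}/2)}=\frac12\log\frac1{S_a}+O(1),
\]
with an error that tends to $0$ with $W$. If instead $u$ is a cusp, a parabolic fixing $u$ takes $x$ to $y$, and the same term equals $c/2=\frac12\log(1/S_a)+O(1)$. Adding the contributions of the two sides of $a$ gives the first estimate.

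Finally, $w_\gamma\leq\min_{A_0}w_a\leq W$. If an arc realising $w_\gamma$ belongs to $A$, the first inequality is an equality. Otherwise this arc crosses an arc of $A$, by maximality. The collar lemma on the double of $Y$ then bounds $w_\gamma$ from below in terms of $W$.
\end{proof}

\subsection{Main result}

Theorems~\ref{thm:volume} and~\ref{thm:tail} rest on the two propositions below. Let $H(p)=-p\log p-(1-p)\log(1-p)$ be the entropy function. For $\epsilon\in\RR_{>0}^A$, let $Z(\epsilon_a)$ denote the image of the box $\prod_a[0,\epsilon_a]$ in $\RR^A/\RR\kappa$. Up to a null set, this zonotope is tiled by the images of the sides of the box through which $\kappa$ points outwards. Hence
\begin{equation}\label{eq:zonotope}
\vol Z(\epsilon_a)=\prod_{a\in A}\epsilon_a\cdot\sum_{a\in A_0}\frac1{\epsilon_a}.
\end{equation}

\begin{prop}\label{prop:boxes}
For any $X\in\TT$, any curve $\gamma$, any arc system $A$ for $\gamma$ and any $K>1$, we have
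\begin{gather}
Z\Big(H\Big(\frac1{1+e^{z_a}}\Big)\Big)\ \subseteq\ \Psi(F_\gamma)\ \subseteq\ Z\Big(H\Big(\frac1{C_a}\Big)+\pi^2|\chi|\,S_a\Big),\label{eq:box1}\\
Z\Big(\frac{K-1}2\log\big(1+e^{-|z_a|}\big)\Big)\ \subseteq\ \Psi(F^K_\gamma)\ \subseteq\ Z\big(K\log C_a\big).\label{eq:box2}
\end{gather}
\end{prop}

\begin{prop}\label{prop:worst}
Fix $X\in\TT$ and put $q_\gamma=w_\gamma^{-2}\,e^{-(1-s^*)\ell_\gamma}$.
\begin{enumerate}
\item[(i)] The numbers $q_\gamma$ are bounded. They are bounded away from $0$ along a sequence of curves whose lengths tend to infinity with bounded increments.
\item[(ii)] For large $L$, the sum $\sum_{\ell_\gamma\leq L}\ell_\gamma q_\gamma$ is comparable to the right-hand side of \eqref{eq:critical}. If $n=0$, the curves that do not bound a one-holed torus contribute $O(L^{d-3})$ to it.
\end{enumerate}
\end{prop}

We shall use Mirzakhani's theorem \cite{Mir}: on a complete hyperbolic surface of finite area, the number of curves of a given topological type and of length at most $L$ is asymptotic to a positive multiple of $L^d$.

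\begin{proof}[Proof of Theorems~\ref{thm:volume} and~\ref{thm:tail} from Propositions~\ref{prop:boxes} and~\ref{prop:worst}]
Bounded arc systems exist by Lemma~\ref{lem:bounded}. For such a system, Lemma~\ref{lem:trig} gives $e^{-|z_a|}\asymp S_a\asymp w_a^2$. The side lengths of both boxes in \eqref{eq:box1} are then comparable to $w_a^2\log(2+1/w_a)$. Those in \eqref{eq:box2} are comparable to $(K-1)w_a^2$ and $Kw_a^2$ respectively. We insert these in \eqref{eq:zonotope} and \eqref{eq:volumes}. The sum over $A_0$ is comparable to the term of the shortest arc of $A_0$, and Theorem~\ref{thm:volume} follows from the last two estimates of Lemma~\ref{lem:trig}.

The second estimate of that lemma also gives $\log(2+1/w_a)\lesssim\ell_\gamma$. For fixed $X$ and $R$ we obtain
\[
\VV_\gamma(X;R)\asymp\ell_\gamma\,q_\gamma\,e^{-s^*\ell_\gamma},
\qquad\qquad
\ell_\gamma\,q_\gamma\,e^{-s^*\ell_\gamma}\lesssim\VV_\gamma(X)\lesssim\ell_\gamma^d\,q_\gamma\,e^{-s^*\ell_\gamma}.
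\]
By Theorem~\ref{thm:thurston}, the cones over the facets partition the unit ball up to a null set. The integral in Theorem~\ref{thm:tail} is therefore $\sum_\gamma e^{s\ell_\gamma}\VV_\gamma(X)$. There are $O(L^d)$ curves of length at most $L$, so Proposition~\ref{prop:worst}(i) shows that both series converge exactly for $s<s^*$. It also gives, for large $L$,
\[
e^{-s^*L}\lesssim\sum_{\ell_\gamma\geq L}\VV_\gamma(X)\lesssim L^{2d}e^{-s^*L}.
\]
The remaining assertions are Proposition~\ref{prop:worst}(ii).
\end{proof}

\subsection{The two zonotopes: proof of Proposition~\ref{prop:boxes}}\label{sec:boxes}

\paragraph{The outer inclusions.}
Take a point of $F^K_\gamma$ or of $F_\gamma$, with a lift satisfying \eqref{eq:positive}. In the notation of \eqref{eq:CS}, we have
\[
0\leq\sigma_a\leq\sigma(x^+,y^+)+\sigma(x^-,y^-).
\]
In the finite case the right-hand side is $K\log C_a-\log C'_a\leq K\log C_a$, as required.

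In the infinitesimal case, denote by a dot the derivative along $v$. For any orthogeodesic $a$ of $Y$, simple or not, put
\[
m_a=\sigma(x^+,y^-)+\sigma(x^-,y^+)=\log S_a-\frac{\dot S_a}{S_a}\ \geq0.
\]
Since $C_a=1+S_a$ and $H(1/C_a)=\log C_a-\frac{S_a}{C_a}\log S_a$, we find
\[
\sigma(x^+,y^+)+\sigma(x^-,y^-)=\log C_a-\frac{\dot S_a}{C_a}=H\Big(\frac1{C_a}\Big)+S_a\,\frac{m_a}{C_a}.
\]
The outer inclusion in \eqref{eq:box1} is thus a consequence of the following lemma, in which all terms are non-negative.

\begin{lem}
Summing over all unoriented orthogeodesics of $Y$, we have
\[
\sum_a\frac{m_a}{C_a}=\sum_aH\Big(\frac1{C_a}\Big)\leq\pi^2|\chi|.
\]
\end{lem}

\begin{proof}
The surface $Y$ has finite area and compact geodesic boundary of length $2\ell$. The identities of Basmajian \cite{Bas} and Bridgeman \cite{Bri} read
\[
\sum_a\log\frac{C_a}{S_a}=\ell,\qquad\qquad\sum_a\mathcal L\Big(\frac1{C_a}\Big)=\frac{\pi^2}2|\chi|,
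\]
where $\mathcal L(p)=-\frac12\int_0^p\big(\frac{\log(1-x)}x+\frac{\log x}{1-x}\big)\dd x$ is the Rogers dilogarithm.

The first identity may be differentiated term by term. Indeed, along a compact smooth path in $\TT$, the cut surfaces at times $t$ and $t'$ are $e^{O(|t-t'|)}$-bi-Lipschitz equivalent, so $|\partial_tw_a|\lesssim w_a$ uniformly in $a$. Hence
\[
\Big|\partial_t\log\frac{C_a}{S_a}\Big|=\frac{2|\partial_tw_a|}{\sinh w_a}\lesssim\frac{w_a}{\sinh w_a}\lesssim\mathcal L\Big(\frac1{C_a}\Big).
\]
Bridgeman's series has positive continuous terms and constant sum, so it converges uniformly on the path by Dini's theorem. The differentiated series therefore converges uniformly too.

A direct computation gives
\[
\frac{m_a}{C_a}=H\Big(\frac1{C_a}\Big)-\log\frac{C_a}{S_a}+\partial_t\Big|_{t=0}\log\frac{C_a}{S_a}.
\]
Summing over $a$ and using $\dot\ell=\ell$, we obtain the stated equality. Finally, $H'(p)\leq-\log p\leq2\mathcal L'(p)$ on $(0,1)$. So $H\leq2\mathcal L$, and the inequality follows from Bridgeman's identity.
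\end{proof}

\paragraph{The inner inclusions.}
Let $(\sigma_a)$ be a point of the inner box in \eqref{eq:box1} or \eqref{eq:box2}. By Lemma~\ref{lem:coord} it is the slack vector of some $\hat v$, respectively of some $\rho'$ with $\ell'=K\ell$. We must check \eqref{eq:positive}. As radii have zero slack, Theorem~\ref{thm:entropy} applies to the triangulation $T$ of any region.

Let $x,y$ be ends of distinct boundary lines of a region. If both are forward, they are vertices of $T$. Then $\sigma(x,y)\geq0$, by hypothesis if they are joined by an edge, and by Theorem~\ref{thm:entropy} if they are not.

Suppose that both are backward, and let $x^+,y^+$ be the forward ends of the same lines. Let $h$ be the generator of the stabiliser of the line $(y^+,y)$ that translates towards $y$. Pick a neighbour $y_0$ of $y^+$ in $T$ and put $y_j=h^jy_0$, with horocycle $\rho(h)^j\mathbf v_{y_0}$. Decomposing $\mathbf v_{y_0}$ in the eigenbasis $(\mathbf v_y,\mathbf v_{y^+})$ gives
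\[
\frac{\mathbf v_{y_j}}{\lambda(y_j,y^+)}=\pm\big(\mathbf v_y+\theta\,e^{-j\ell}\,\mathbf v_{y^+}\big),
\]
where $\theta$ is a smooth function of the representation, independent of $j$. Define $x_j$ in the same way. Then $\lambda(x_j,y_j)/\big(\lambda(x_j,x^+)\lambda(y_j,y^+)\big)$ tends to $\lambda(x,y)$ in the $C^1$ topology, locally on $\widehat\TT$. In both the finite and the infinitesimal case,
\begin{equation}\label{eq:limit}
\sigma(x,y)=\lim_{j\to\infty}\big(\sigma(x_j,y_j)-\sigma(x_j,x^+)-\sigma(y_j,y^+)\big).
\end{equation}

For large $j$, the last triangle crossed by the geodesic from $x_j$ to $y_j$ is $(y^+,\tilde y_j,y_j)$, where $\tilde y_j$ precedes $y_j$ in the fan of edges at $y^+$. Apply Theorem~\ref{thm:entropy} to $(x_j,y_j)$. The random edge $b_k$ is either $(y^+,y_j)$ or $(\tilde y_j,y_j)$. By \eqref{eq:last}, the second possibility has probability
\[
\frac{\lambda(x_j,y^+)\,\lambda(\tilde y_j,y_j)}{\lambda(x_j,y_j)\,\lambda(y^+,\tilde y_j)},
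\]
computed with $\lambda'$ in the finite case. This is a cross-ratio of four ideal points. It tends to $0$, because $\tilde y_j$ and $y_j$ tend to $y$ while $x_j$ tends to $x\notin\{y,y^+\}$. Symmetrically, $b_0=(x_j,x^+)$ with probability tending to $1$. The slacks of edges take finitely many values, so
\[
\sigma(x_j,y_j)\geq\sigma(x_j,x^+)+\sigma(y_j,y^+)-o(1).
\]
Together with \eqref{eq:limit}, this gives $\sigma(x,y)\geq0$.

If only $y$ is backward, we take $x_j=x$, omit the terms $\sigma(x_j,x^+)$, and use $\sigma(b_0)\geq0$. Thus \eqref{eq:positive} holds in all cases, and Proposition~\ref{prop:criterion} completes the proof. \qed

\subsection{Finding the largest facets: proof of Proposition~\ref{prop:worst}}\label{sec:worst}

We first need a uniform count of the curves that avoid a given multicurve.

\begin{lem}\label{lem:count}
Fix $X\in\TT$ and let $\alpha$ be a multicurve with $k$ components. For $L\geq1$, the number of curves of length at most $L$ that are disjoint from $\alpha$ and are not components of $\alpha$ is $O(L^{d-2k})$, uniformly in $\alpha$.
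\end{lem}

\begin{proof}
Take an arc system $B$ for $\alpha$ as in Lemma~\ref{lem:bounded}. A geodesic segment that crosses a piece from arc to arc is at least as long as one of the boundary sides of that piece. By \eqref{eq:hexagon}, these sides are bounded below in terms of $W$. A curve of length at most $L$ therefore meets each arc of $B$ at most $O(L)$ times.

Regard the punctures as boundary components, and add in each punctured bigon an arc from the puncture to the boundary side. A curve meets this arc half as often as it meets the arc bounding the bigon. On each component of the cut surface, the enlarged system is dual to a trivalent ribbon graph. Intersection numbers with the dual arcs of such a graph identify the space of measured foliations without boundary-parallel leaves with a finite union of rational polyhedral cones, which depends only on the graph; see \cite{Mos} and \cite[Section 2.2]{BCDGW}. Here the cones have dimension at most $d-2k$, and only finitely many graphs occur. They contain $O(L^{d-2k})$ integer points of norm $O(L)$.
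\end{proof}

A simple returning arc $a$, together with the side of $\gamma$ that contains its ends, spans a pair of pants in $Y$. Let $\alpha,\beta$ be the other two boundary components of this pair of pants. Each is a curve, or a cusp of length $0$. Writing $k_\delta=\cosh(\ell_\delta/2)$, the formulas for right-angled pentagons and hexagons \cite[Chapter 2]{Bus} give
\begin{equation}\label{eq:pants}
S_a=\frac{k_\alpha^2+k_\beta^2+2k_\alpha k_\beta k_\gamma}{\sinh^2(\ell_\gamma/2)}.
\end{equation}

\paragraph{The once-punctured torus.}
One of $\alpha,\beta$ is the cusp and the other is $\gamma$. Hence $w_\gamma\asymp1$ and $q_\gamma\asymp1$. Assertion (ii) follows from Mirzakhani's theorem. For (i), apply to a curve the powers of the Dehn twist along a curve that crosses it. We assume from now on that $(g,n)\neq(1,1)$.

\paragraph{Upper bounds.}
Choose $a$ realising $w_\gamma$. As $w_\gamma\leq W$, we have $w_\gamma^2\asymp S_a\geq2k_\alpha k_\beta/k_\gamma$, whence
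\begin{equation}\label{eq:q}
q_\gamma\lesssim e^{-(\ell_\alpha+\ell_\beta)/2}.
\end{equation}
So $q_\gamma$ is bounded, and the sum in (ii) is $O(L^{d+1})$.

The curves $\gamma$ for which $\alpha$ or $\beta$ equals $\gamma$ contribute $O(1)$ to that sum, by \eqref{eq:q}, and we discard them. If $n\leq1$, at least one of $\alpha,\beta$ is a curve, say $\alpha$. Grouping the curves $\gamma$ according to $\alpha$ and using Lemma~\ref{lem:count}, we bound the sum by a multiple of
\[
L\cdot L^{d-2}\sum_\alpha e^{-\ell_\alpha/2}=O(L^{d-1}).
\]
The series converges because it runs over simple curves only. If $n=0$ and $\gamma$ does not bound a one-holed torus, then $\alpha$ and $\beta$ are distinct curves. Grouping according to $(\alpha,\beta)$ and using Lemma~\ref{lem:count} with $k=2$, we obtain the bound $O(L^{d-3})$.

\paragraph{Lower bounds.}
Any simple returning arc $a$ satisfies $w_\gamma^2\leq4S_a$. If $\alpha$ and $\beta$ are fixed, \eqref{eq:pants} gives $S_a\asymp e^{-\ell_\gamma/2}$, so $q_\gamma$ is bounded away from $0$.

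If $n\geq2$, we apply this to the curves bounding a twice-punctured disc. Their number up to length $L$ is of order $L^d$, and so the sum in (ii) is at least of order $L^{d+1}$.

If $g\geq2$ and $n\leq1$, fix a non-separating curve $\alpha$. We use the curves that cut off, in $X\setminus\alpha$, a pair of pants containing both copies of $\alpha$. They form a topological type of curves on $X\setminus\alpha$, whose space of measured laminations has dimension $d-2>0$. Their lengths are comparable to their lengths in a complete metric of finite area on $\Sigma\setminus\alpha$. By Mirzakhani's theorem, their number up to length $L$ is of order $L^{d-2}$, and so the sum is at least of order $L^{d-1}$.

In both cases, take a curve $\gamma$ of the family and a curve $\delta$ that crosses it, with $\delta$ disjoint from $\alpha$ in the second case. The images of $\gamma$ under the powers of the Dehn twist along $\delta$ remain in the family. Their lengths tend to infinity with increments at most $i(\gamma,\delta)\ell_\delta$, which completes the proof of (i). \qed

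\subsection{Typical facets: proof of Corollary~\ref{cor:cube}}\label{sec:typical}

The spine of $Y$ is the set of points joined to $\partial Y$ by at least two shortest paths. Each edge is given the length of its projection to either adjacent side of $\partial Y$, so the total length is $\ell$. If the spine is trivalent, its dual arcs form an arc system $A$ with $w_a\leq2\operatorname{diam}X$. The length $\ell x_a$ of the edge dual to $a$ is then the sum of the quantities $\frac12(c_1+c_2-c_3)$ over the two sides of $a$, see \cite{Luo}. By \eqref{eq:sides},
\begin{equation}\label{eq:spine}
\log\frac1{S_a}=\ell\,x_a+O(1).
\end{equation}

The theorem of Arana-Herrera and Calderon \cite{AC} states that, for $\gamma$ chosen as in the corollary, the rescaled spine converges in law to the normalised Kontsevich measure on the moduli space of metric ribbon graphs of the topological type of $Y$ with both boundary lengths equal to $1$. This measure is carried by the trivalent cells
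\[
\Big\{x\in\RR_{>0}^A\;\Big|\;\sum_ax_a=1,\quad\sum_a\kappa_ax_a=0\Big\},
\]
and is a multiple of the Lebesgue measure on each of them. Also, $\ell\to\infty$ in probability. Theorem~\ref{thm:volume}, Lemma~\ref{lem:trig} and \eqref{eq:spine} give
\[
\log\VV_\gamma(X)=-\ell+\ell\max_{a\in A_0}x_a+O(\log\ell),
\]
which proves (ii).

On a non-empty cell we have $\#A_0\geq2$, and if $\#A_0\geq3$ the coordinates $x_a$ are almost surely distinct. So, outside an event of arbitrarily small probability, there is a fixed $\delta>0$ such that $x_a>\delta$ for all $a$, and $|x_a-x_b|>\delta$ for all $a\neq b$ when $\#A_0\geq3$. By \eqref{eq:spine}, all $w_a$ then tend to $0$, and Lemma~\ref{lem:trig} gives $e^{-z_a}\sim S_a$. The side lengths of both boxes in \eqref{eq:box1} are therefore asymptotic to $\epsilon_a=S_a\log(1/S_a)$, and
\[
(1-o(1))\,Z(\epsilon_a)\subseteq\Psi(F_\gamma)\subseteq(1+o(1))\,Z(\epsilon_a).
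\]

The zonotope $Z(\epsilon_a)$ is a sum of $d$ segments in dimension $d-1$, whose directions satisfy the single relation given by $\kappa$. If $\#A_0=2$, two of the segments are parallel and $Z(\epsilon_a)$ is a parallelotope. Otherwise let $a_0\in A_0$ maximise $x_a$. The segments indexed by $a\neq a_0$ span a parallelotope $Q$. The remaining segment is a combination of those indexed by $A_0\setminus\{a_0\}$, with coefficients $\pm\epsilon_{a_0}/\epsilon_a=o(1)$. Hence $Z(\epsilon_a)$ contains $Q$ and lies in a translate of $(1+o(1))Q$. As $\Psi$ is affine, (i) follows. \qed

\appendix

\section{An entropy inequality}\label{app:entropy}

This appendix proves the inequality used for the inner inclusions in Section~\ref{sec:boxes}. It involves only the Ptolemy relation and the formulas of Definition~\ref{def:slack}.

\medskip

Let $x,y$ be vertices of the triangulation $T$ of a region that are not joined by an edge. The geodesic from $x$ to $y$ crosses finitely many edges $e_1,\dots,e_k$, in this order. We regard each edge as the pair of its endpoints. For $u=(u_1,\dots,u_k)$ with $u_i\in e_i$, let $\bar u_i$ be the other endpoint of $e_i$, and put
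\[
\bar u_0=x,\qquad u_{k+1}=y,\qquad b_i=(\bar u_i,u_{i+1})\quad\text{for }0\leq i\leq k.
\]
With the convention $\lambda(u,u)=0$, the Ptolemy relation gives
\[
\lambda(x,u_{i+1})=\sum_{u_i\in e_i}\lambda(x,u_i)\,\frac{\lambda(\bar u_i,u_{i+1})}{\lambda(e_i)}.
\]
Iterating, we recover the expansion over complete $T$-paths of Musiker and Schiffler \cite{MS}:
\[
\lambda(x,y)=\sum_u\omega(u),\qquad\qquad\omega(u)=\frac{\lambda(b_0)\lambda(b_1)\cdots\lambda(b_k)}{\lambda(e_1)\cdots\lambda(e_k)}.
\]
We keep only those $u$ with $\omega(u)\neq0$, for which every $b_i$ is an edge of $T$. Then $P(u)=\omega(u)/\lambda(x,y)$ is a probability measure, and the law of the last coordinate is
\begin{equation}\label{eq:last}
P(u_k)=\frac{\lambda(x,u_k)\,\lambda(\bar u_k,y)}{\lambda(x,y)\,\lambda(e_k)}.
\end{equation}
In the finite case, we define $P'$ in the same way from $\lambda'$.

\begin{thm}\label{thm:entropy}
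Suppose that every edge $e$ of $T$, with shear $z_e$ for $\rho$, satisfies
\[
0\leq\sigma(e)\leq
\begin{dcases}
H\Big(\frac1{1+e^{z_e}}\Big)&\text{in the infinitesimal case,}\\
\frac{K-1}2\log\big(1+e^{-|z_e|}\big)&\text{in the finite case, with $K>1$.}
\end{dcases}
\]
Then $\sigma(x,y)\geq\mathbb E\big[\sigma(b_0)+\sigma(b_k)\big]$, where the expectation is taken for $P$ in the infinitesimal case and for $P'$ in the finite case.
\end{thm}

\begin{proof}
Call an index $i\in\{1,\dots,k\}$ \emph{free} for $u$ if neither $\bar u_{i-1}$ nor $u_{i+1}$ is an endpoint of $e_i$. This condition depends only on the coordinates adjacent to $u_i$. If $i$ is free, these two points are the vertices opposite to $e_i$ in the two adjacent triangles. By \eqref{eq:shear}, the two values of $u_i$ then have conditional probabilities $p_i=1/(1+e^{z_{e_i}})$ and $1-p_i$, given the other coordinates. If $i$ is not free, then $u_i$ is determined by the other coordinates, and $e_i$ equals $b_{i-1}$ or $b_i$.

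The edges $e_i$ are distinct, and none of them equals $b_0$ or $b_k$. Since all edges have non-negative slack, we obtain
\begin{equation}\label{eq:free}
\sigma(u)\coloneqq\sum_{i=0}^k\sigma(b_i)-\sum_{i=1}^k\sigma(e_i)\ \geq\ \sigma(b_0)+\sigma(b_k)-\sum_{i\text{ free}}\sigma(e_i).
\end{equation}

In the infinitesimal case, the derivative of $\log\omega(u)$ is $\log\omega(u)-\sigma(u)$. The derivative of $\log\lambda(x,y)$ is the expectation of this quantity. Therefore
\[
\sigma(x,y)=\Ent(u)+\mathbb E[\sigma(u)],
\]
where $\Ent$ denotes Shannon entropy for $P$. The chain rule and the monotonicity of entropy under conditioning give Han's inequality \cite{Han}:
\[
\Ent(u)\geq\sum_{i=1}^k\Ent\big(u_i\mid(u_j)_{j\neq i}\big)=\sum_{i=1}^kP(i\text{ is free})\,H(p_i).
\]
As $\sigma(e_i)\leq H(p_i)$, the claim follows from \eqref{eq:free}.

\medskip

In the finite case, the hypothesis gives
\[
e^{2\sigma(e_i)}\big(p_i^K+(1-p_i)^K\big)\leq e^{2\sigma(e_i)}\max(p_i,1-p_i)^{K-1}\leq1.
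\]
The weight $\omega(u)$ is a product of factors involving consecutive coordinates. Given the odd coordinates $u_{\rm odd}$, the even ones are thus independent, and the set of free even indices is determined. Hence
\[
\sum_uP(u)^K\prod_{\substack{i\text{ even}\\i\text{ free}}}e^{2\sigma(e_i)}
=\sum_{u_{\rm odd}}P(u_{\rm odd})^K\prod_{\substack{i\text{ even}\\i\text{ free}}}e^{2\sigma(e_i)}\big(p_i^K+(1-p_i)^K\big)\leq1.
\]
The same holds with the parities exchanged. By the Cauchy--Schwarz inequality,
\[
\sum_uP(u)^K\prod_{i\text{ free}}e^{\sigma(e_i)}\leq1.
\]
Now $P'(u)=P(u)^Ke^{\sigma(x,y)-\sigma(u)}$, so \eqref{eq:free} yields
\[
\sum_uP'(u)\,e^{\sigma(b_0)+\sigma(b_k)}\leq e^{\sigma(x,y)}.
\]
Jensen's inequality completes the proof.
\end{proof}

\end{document}
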